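\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\Kb}{\overline K}
\newcommand{\VR}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{A Krasner criterion for key polynomials and minimal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novacoski proved that an irreducible polynomial $Q$ is a key polynomial for a valuation on $K[x]$ exactly when its root $a$ closest to $x$ defines a minimal pair. For separable $Q$, we show that this amounts to one inequality for each of the other roots of $Q$, involving only its distance to $a$ and the ramification of $K(a)|K$. The criterion holds over all roughly deeply ramified fields, henselian or not and of any rank. These include all fields of residue characteristic zero and all perfect fields of positive characteristic. Over every other non-trivially valued field, no criterion of this kind exists. For an arbitrary valued field $K$, we also determine which minimal pairs over the henselization are minimal over $K$, and we give a product formula for the degrees of key polynomials.
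\end{abstract}

\maketitle

\section{Introduction}

The extensions of a valuation from a field $K$ to the polynomial ring $K[x]$ can be described by the \textit{key polynomials} of MacLane \cite{Mac} and Vaqui\'e \cite{Vaq}, or by the \textit{minimal pairs} of Alexandru, Popescu and Zaharescu \cite{APZ}. We use key polynomials in the form given by Novacoski and Spivakovsky \cite{NS}. Both objects are defined by a comparison with all competitors of smaller degree. The purpose of this paper is to recognize a key polynomial from its own roots.

Let $\nu$ be a valuation on $K[x]$ with trivial support and let $\mu$ be an extension of $\nu$ to $\Kb[x]$, where $\Kb$ is an algebraic closure of $K$. We write $v$ for the restriction of $\mu$ to $\Kb$, $\Lambda$ for the value group of $\mu$, and $K^h\subseteq\Kb$ for the henselization of $K$. For a non-constant $f\in K[x]$, with Hasse derivatives $\partial_rf$, put
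\[
\epsilon(f)=\max_{r\geq 1}\frac{\nu(f)-\nu(\partial_rf)}{r}
\quad\mbox{and}\quad
\delta(f)=\max\{\mu(x-c)\mid f(c)=0\}.
\]
A monic polynomial $Q$ is a \textbf{key polynomial} for $\nu$ if $\epsilon(f)<\epsilon(Q)$ whenever $0<\deg(f)<\deg(Q)$. A pair $(a,\delta)\in\Kb\times\Lambda$ is a \textbf{minimal pair} (over $K$) if $a$ has the least degree over $K$ among the elements of the ball
\[
B(a,\delta)=\{b\in\Kb\mid v(b-a)\geq\delta\}.
\]
Suppose that $Q$ is monic and irreducible and that $a$ is a root of $Q$ with $\mu(x-a)=\delta(Q)$. Novacoski proved in \cite[Theorem 1.1]{Nov} that $Q$ is a key polynomial if and only if $(a,\delta(Q))$ is a minimal pair.

This theorem has been developed in several directions. Bengu\c s-Lasnier \cite{BL} compared the valuations defined by the two objects. Nart, Novacoski and Peruginelli \cite{NNP} obtained analogues for MacLane--Vaqui\'e and limit key polynomials. Nart and Novacoski \cite[Theorem 5.14]{NN} showed that a minimal pair over $K$ stays minimal over $K^h$, and Dutta and Mahboub \cite{DM} studied which conjugates of $a$ define the same valuation on $K[x]$.

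A test in terms of the roots of $Q$ is classical when $K$ is henselian and tame. In that case $(a,\delta)$ is minimal if and only if $\delta>v(a'-a)$ for all conjugates $a'\neq a$. One direction is Krasner's lemma and the other is due to Khanduja \cite{Kh}; for related work see \cite{DK}, \cite{DN} and \cite{Nov2}. This test is not sufficient for general non-henselian fields, and it is not necessary in the presence of wild ramification. We show that a single correction term accounts for both failures.

For a finite extension $L|K$ and a $K$-embedding $\tau:L\lra\Kb$, consider the set
\[
\Sigma_\tau=\left\{v\left(\frac{\tau y}{y}-1\right)\ \Big|\ y\in L^\times\right\}.
\]
It measures the ramification of $\tau$ and involves no choice of generator. We call $(a,\delta)$ a \textbf{Krasner pair} if every $K$-embedding $\tau\neq\id$ of $K(a)$ satisfies
\begin{equation}\label{kras}
v(\tau a-a)-\delta<\Sigma_\tau .
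\end{equation}
Here and below, an inequality with a set is meant for all its elements. If $K$ is henselian and tame, then $\min\Sigma_\tau=0$ and (\ref{kras}) is the classical test.

Following Kuhlmann and Rzepka \cite{KR}, we say that $K$ is \textbf{roughly deeply ramified} in each of the following cases, where $\VR_K$ is the valuation ring and $Kv$ the residue field:
\begin{itemize}
\item $\ch Kv=0$;
\item $\ch K=p>0$ and $K^p$ is dense in $K$ (for instance, $K$ is perfect);
\item $\ch K=0$, $\ch Kv=p>0$, the Frobenius map of $\VR_K/p\VR_K$ is surjective, and $v(p)$ is not the smallest positive element of $vK$.
\end{itemize}
Such a field is \textbf{semitame} if, in the third case, $vK$ is also $p$-divisible. Our main result is the following.

\begin{Teo}\label{main}
Let $Q\in K[x]$ be monic, irreducible and separable, and let $a$ be a root of $Q$ with $\mu(x-a)=\delta(Q)$. If $K$ is roughly deeply ramified, then the following are equivalent.
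\begin{description}
\item[(i)] $Q$ is a key polynomial for $\nu$.
\item[(ii)] $(a,\delta(Q))$ is a minimal pair.
\item[(iii)] $(a,\delta(Q))$ is a Krasner pair.
\end{description}
Over an arbitrary valued field of residue characteristic $p>0$, \textbf{(i)} and \textbf{(ii)} imply \textbf{(iii)}, and the converse holds if the number of roots of $Q$ in $B(a,\delta(Q))$ is not divisible by $p^2$.
\end{Teo}

One would like to have such a test over every valued field. Our second result shows that this is impossible, even if (\ref{kras}) is replaced by any other condition on the extension $K(a)|K$, the radius $\delta$ and the distances $v(\tau a-a)$.

\begin{Teo}\label{sharp}
If $v$ is non-trivial on $K$, then the following are equivalent.
\begin{description}
\item[(i)] $K$ is roughly deeply ramified.
\item[(ii)] Every Krasner pair $(a,\delta)\in\Kb\times v\Kb$ with $a$ separable over $K$ is minimal.
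\item[(iii)] If $a$ and $b$ generate the same separable extension $L|K$ and $v(\tau a-a)=v(\tau b-b)$ for every $K$-embedding $\tau$ of $L$, then for each $\delta\in v\Kb$ the pair $(a,\delta)$ is minimal if and only if $(b,\delta)$ is.
\end{description}
If \textbf{(i)} fails, then \textbf{(ii)} and \textbf{(iii)} fail already in degree $p^2$, where $p=\ch Kv$.
\end{Teo}

The part of the criterion which deals with the failure of Hensel's lemma needs no hypothesis on $K$ or on separability. It turns \cite[Theorem 5.14]{NN} into an equivalence.

\begin{Teo}\label{hensel}
Let $K$ be any valued field, let $Q\in K[x]$ be monic and irreducible, and let $a$ be a root of $Q$ with $\mu(x-a)=\delta(Q)$. Then $Q$ is a key polynomial for $\nu$ if and only if $(a,\delta(Q))$ is a minimal pair over $K^h$ and every $K$-embedding $\tau$ of $K(a)$ with $v\circ\tau\neq v$ satisfies
\begin{equation}\label{branch}
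\delta(Q)-v(\tau a-a)>v(\tau y)-v(y)\quad\mbox{for all }y\in K(a)^\times .
\end{equation}
\end{Teo}

The main tool is a count of conjugates which does not depend on the center chosen for a ball. We divide $\Lambda$ into \textbf{cells}. Each $\lambda\geq0$ is a cell by itself, and two negative elements lie in the same cell when they generate the same convex subgroup. Cells are convex, hence totally ordered. We write $\lambda\succeq C$ if $\lambda\in C$ or $\lambda>C$. Let $G=\Aut(\Kb|K)$ and, for a cell $C$, let
\[
G_C=\{\sigma\in G\mid v(\sigma y/y-1)>C\mbox{ for all }y\in\Kb^\times\}.
\]
For negative $C$ this is the decomposition group of a coarsening of $v$, and for $C=\{0\}$ it is the ramification group of $v$. Given $b\in\Kb$ and $\delta\in\Lambda$, put
\begin{equation}\label{mC}
m_C(b)=\frac{\#\{b'\in G_Cb\mid v(b'-b)-\delta\succeq C\}}{\#\{b'\in G_Cb\mid v(b'-b)-\delta> C\}}.
\end{equation}
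These numbers turn out to be integers, and all but finitely many are equal to $1$.

\begin{Teo}\label{degree}
Let $K$ be any valued field, let $Q$ be a key polynomial for $\nu$ and put $\delta=\delta(Q)$. Take any $b\in\Kb$ with $\mu(x-b)\geq\delta$. Then
\[
\deg(Q)=j\prod_{C<0}m_C(b),
\]
where $j$, the number of roots of $Q$ in $B(b,\delta)$ counted with multiplicity, is a power of the characteristic exponent of $Kv$. If $K$ is perfect and semitame, then
\[
\deg(Q)=\prod_{C}m_C(b).
\]
\end{Teo}

Thus, over a perfect semitame field, the conjugates of one element $b$ determine the degrees of all key polynomials $Q$ with $\delta(Q)\leq\mu(x-b)$, including the limit ones.

Beyond the tame case, the closest earlier results that we know concern the distance from $a$ to $K$ itself. Temkin \cite[Proposition 3.1.7]{Tem} expressed it through the conjugates of $a$ over complete deeply ramified fields of rank one. Kuhlmann \cite{Ku} showed that for $a\in K^h$ it is governed by a convex subgroup. Kuhlmann and Rzepka \cite{KR} related it to $\Sigma_\tau$ for Galois defect extensions of prime degree, and described $\Sigma_\tau$ for such extensions of roughly deeply ramified fields. We have taken the sets $\Sigma_\tau$ from their work.

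Section \ref{prelim} collects known facts. In Section \ref{sechensel} we count conjugates and prove Theorem \ref{hensel}. Theorems \ref{main} and \ref{degree} are proved in Section \ref{secmain}, and Theorem \ref{sharp} in Section \ref{secsharp}.

\section{Preliminaries}\label{prelim}

By Novacoski's theorem, it is enough to work with minimal pairs. In what follows, $\Lambda$ may be any ordered abelian group containing $v\Kb$.

Let $H$ be a convex subgroup of $\Lambda$. We denote by $v_H$ the coarsening of $v$ with values in $\Lambda/H$. Its \textbf{decomposition group} and \textbf{ramification group} are
\begin{align*}
D_H&=\{\sigma\in G\mid v(\sigma y/y)\in H\mbox{ for all }y\in\Kb^\times\},\\
R_H&=\{\sigma\in G\mid v(\sigma y/y-1)>H\mbox{ for all }y\in\Kb^\times\}.
\end{align*}
In particular, $D_0=\Aut(\Kb|K^h)$. Write $w=v_H$, and let $I_H\subseteq D_H$ be the \textbf{inertia group}, formed by the elements acting trivially on the residue field $\Kb w$. Each $\sigma\in I_H$ defines a character $\chi_\sigma:w(y)\mapsto(\sigma y/y)w$ of $w\Kb$. For a finite extension $L|K$, with $G_L=\Aut(\Kb|L)$, we use the following facts (see \cite[Sections 3.2, 5.2 and 5.3]{EP}).
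\begin{description}
\item[(R1)] $G_L$ acts transitively on the extensions of $w|_L$ to $\Kb$.
\item[(R2)] The map $D_H\cap G_L\lra\Aut(\Kb w|Lw)$ is surjective.
\item[(R3)] The map $\sigma\mapsto\chi_\sigma$ is a surjective homomorphism from $I_H\cap G_L$ to $\operatorname{Hom}(w\Kb/wL,(\Kb w)^\times)$, with kernel $R_H\cap G_L$.
\item[(R4)] $R_H$ is trivial if $\ch\Kb w=0$, and is a pro-$p$ group if $\ch\Kb w=p>0$.
\end{description}
We will also use that a finite extension of a roughly deeply ramified field of mixed characteristic is again roughly deeply ramified \cite[Theorem 1.5]{KR}.

\begin{Lema}\label{extend}
Let $\tau$ be a $K$-embedding of a finite extension $L$ of $K$.
\begin{description}
\item[(i)] If $v(\tau y/y)\in H$ for all $y\in L^\times$, then $\tau$ extends to an element of $D_H$.
\item[(ii)] If $\Sigma_\tau>H$, then $\tau$ extends to an element of $R_H$.
\end{description}
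\end{Lema}
\begin{proof}
Extend $\tau$ to $\sigma\in G$. We are free to replace $\sigma$ by $\sigma\rho$ with $\rho\in G_L$. In both cases $w\circ\sigma$ and $w$ agree on $L$, so by \textbf{(R1)} we may assume that $\sigma\in D_H$. In case \textbf{(ii)}, $\sigma$ acts trivially on $Lw$, so by \textbf{(R2)} we may assume that $\sigma\in I_H$. Then $\chi_\sigma$ is trivial on $wL$, and by \textbf{(R3)} we may assume that $\chi_\sigma=1$.
\end{proof}

\begin{Lema}\label{units}
Suppose that $g\in\Kb[x]$ has no root in $B(a,\delta)$. Take $a'\neq a$ in $\Kb$ and put $\lambda=v(a'-a)-\delta$. Then
\[
v\left(\frac{g(a')}{g(a)}-1\right)>\lambda\ \mbox{ if }\lambda\geq0,
\qquad
v\left(\frac{g(a')}{g(a)}\right)\geq\deg(g)\lambda\ \mbox{ if }\lambda<0.
\]
\end{Lema}
\begin{proof}
The quotient $g(a')/g(a)$ is the product of the elements $1+(a'-a)/(a-c)$ over the roots $c$ of $g$. Each $(a'-a)/(a-c)$ has value greater than $\lambda$.
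\end{proof}

Fix a ball $B=B(a,\delta)$. For non-zero $f\in\Kb[x]$, let $j(f)$ be the number of roots of $f$ in $B$, counted with multiplicity. The next lemma is essentially known (see \cite[Section 2]{DM} and \cite{NS}). We include a proof, which uses the infinitesimal change of radius from Dutta's paper \cite{Du}.

\begin{Lema}\label{jlemma}
Let $(a,\delta)$ be a minimal pair and let $Q$ be the minimal polynomial of $a$ over $K$.
\begin{description}
\item[(i)] For non-zero $f\in K[x]$ we have $j(f)=i\,j(Q)$ for some integer $i\leq\deg(f)/\deg(Q)$.
\item[(ii)] $j(Q)$ divides $j(f)$ for every non-zero $f\in K^h[x]$.
\item[(iii)] $j(Q)$ is a power of the characteristic exponent of $Kv$.
\end{description}
\end{Lema}
\begin{proof}
Order $\Lambda\times\mathbb Z$ lexicographically and let $\omega$ be the valuation on $\Kb(x)$ given by
\[
\omega\left(\sum c_k(x-a)^k\right)=\min_k\,(v(c_k)+k\delta,-k).
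\]
The second coordinate of $\omega(x-c)$ is $-1$ if $c\in B$ and $0$ otherwise. Hence the second coordinate of $\omega(f)$ is $-j(f)$.

Write $f=\sum f_iQ^i$ with $f_i\in K[x]$ of degree less than $\deg(Q)$. A non-zero $f_i$ has no root in $B$, so $j(f_iQ^i)=i\,j(Q)$. The non-zero terms therefore have distinct values, and $\omega(f)=\omega(f_iQ^i)$ for one of them. This proves \textbf{(i)}. The field $K^h(x)$ lies in a henselization of $(K(x),\omega)$, so it has the same value group as $K(x)$. This gives \textbf{(ii)}.

Put $j=j(Q)$ and $Q=\sum c_k(x-a)^k$. The term of least value is the one with $k=j$. Suppose that $v\binom ji=0$ for some $0<i<j$. Then $k=j$ also gives the term of least value in $\partial_iQ=\sum\binom ki c_k(x-a)^{k-i}$. So $j(\partial_iQ)=j-i>0$, which contradicts minimality. Hence $(1+X)^j=1+X^j$ over $Kv$, and \textbf{(iii)} follows.
\end{proof}

By \textbf{(i)}, $j(Q)$ is the least positive value of $j$ on $K[x]$. We denote it by $j(B)$. By \textbf{(ii)}, it does not change when $K$ is replaced by $K^h$.

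\section{Proof of Theorem \ref{hensel}}\label{sechensel}

In this section $K$ is an arbitrary valued field.

\begin{Prop}\label{necessary}
Every minimal pair is a Krasner pair.
\end{Prop}
\begin{proof}
Let $(a,\delta)$ be minimal, put $n=[K(a):K]$, take $\tau\neq\id$ and put $\lambda=v(\tau a-a)-\delta$. Every $y\in K(a)^\times$ has the form $g(a)$ with $g\in K[x]$ of degree less than $n$, and $g$ has no root in $B(a,\delta)$. If $\lambda\geq0$, Lemma \ref{units} gives (\ref{kras}).

If $\lambda<0$, it gives $v(\tau y/y)\geq n\lambda$ for all $y\in K(a)^\times$. Applying this to $y^{n+1}$ we obtain
\[
(n+1)\,v(\tau y/y)\geq n\lambda>(n+1)\lambda .
\]
Hence $v(\tau y/y)>\lambda$, and so $v(\tau y/y-1)>\lambda$.
\end{proof}

\begin{Lema}\label{negative}
Let $C$ be a negative cell and let $H$ be the largest convex subgroup of $\Lambda$ disjoint from $C$. Then $G_C=D_H$. If a $K$-embedding $\tau$ of a finite extension $L$ satisfies $\Sigma_\tau>\lambda$ for some $\lambda\in C$, then $\tau$ extends to an element of $G_C$.
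\end{Lema}
\begin{proof}
For $\lambda<0$, the conditions $v(u-1)>\lambda$ and $v(u)>\lambda$ are equivalent. Since $H>C$, this shows that $D_H\subseteq G_C$. If $\Sigma_\tau>\lambda$, then the values $v(\tau y/y)$ form a group bounded below by $\lambda$. Such a group is contained in $H$, so $\tau$ extends to an element of $D_H$ by Lemma \ref{extend}. In the same way, the values $v(\sigma y/y)$ lie in $H$ for $\sigma\in G_C$, so $G_C\subseteq D_H$.
\end{proof}

In mixed characteristic we will need slightly larger groups. Fix a subset $T\subseteq\Kb^\times$. Put $G_C^T=G_C$ if $C$ is negative, and
\[
G_C^T=\{\sigma\in D_0\mid v(\sigma y/y-1)>\lambda\mbox{ for all }y\in T\}\quad\mbox{if }C=\{\lambda\},\ \lambda\geq0.
\]
The identities
\begin{equation}\label{cocycle}
\sigma\sigma'y-y=\sigma(\sigma'y-y)+(\sigma y-y),\qquad \sigma^{-1}y-y=-\sigma^{-1}(\sigma y-y)
\end{equation}
show that these sets are groups. They decrease as $C$ increases. We define $m_C^T(b)$ by (\ref{mC}), with $G_C^T$ in place of $G_C$. For $T=\Kb^\times$ we recover $G_C$ and $m_C(b)$.

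\begin{Prop}\label{count}
Let $B=B(b,\delta)$ and let $F$ be the minimal polynomial of $b$ over $K^h$.
\begin{description}
\item[(i)] Each $m_C^T(b)$ is an integer. If $c\in B$, and either $C<0$ or $b-c\in T$, then $m_C^T(b)=m_C^T(c)$.
\item[(ii)] We have $\#Gb\geq\prod_Cm_C^T(b)$. Equality holds if every conjugate $b'\neq b$ lies in $G_C^Tb$, where $C$ is the cell containing $v(b'-b)-\delta$.
\item[(iii)] We have $[K(b):K]\geq j(F)\prod_{C<0}m_C(b)$. Equality holds if and only if
\begin{equation}\label{E}
v(\tau b-b)-\delta<\Sigma_\tau\ \mbox{ for all $K$-embeddings $\tau$ of $K(b)$ with }v\circ\tau\neq v.
\end{equation}
\end{description}
\end{Prop}
\begin{proof}
Consider
\[
A_C=\{\sigma\in G_C^T\mid v(\sigma b-b)-\delta\succeq C\},\qquad
A_C^\circ=\{\sigma\in G_C^T\mid v(\sigma b-b)-\delta>C\}.
\]
If $C\geq0$, the elements of $G_C^T$ preserve $v$. If $C<0$, they preserve $v$ modulo the subgroup $H$ of Lemma \ref{negative}, and $C+H=C$. In both cases (\ref{cocycle}) shows that $A_C$ and $A_C^\circ$ are groups. Put $Z_C=A_Cb$ and $Z_C^\circ=A_C^\circ b$. The stabilizer of $b$ in $A_C$ is contained in $A_C^\circ$, so
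\[
m_C^T(b)=\#Z_C/\#Z_C^\circ=(A_C:A_C^\circ).
\]
Let $c\neq b$ be as in \textbf{(i)} and put $y=b-c$. For $\sigma\in G_C^T$ we have
\[
v\big((\sigma b-b)-(\sigma c-c)\big)-\delta\geq v(\sigma y-y)-v(y)>C.
\]
Hence $b$ and $c$ define the same groups $A_C$ and $A_C^\circ$. This proves \textbf{(i)}.

Let $C_1<\ldots<C_r$ be the cells which contain $v(b'-b)-\delta$ for some conjugate $b'\neq b$. For all other cells, $m_C^T(b)=1$. Since the groups $G_C^T$ decrease, we have
\begin{equation}\label{chain}
Gb\supseteq Z_{C_1}\supseteq Z_{C_1}^\circ\supseteq Z_{C_2}\supseteq\ldots\supseteq Z_{C_r}\supseteq Z_{C_r}^\circ=\{b\}.
\end{equation}
This gives the inequality in \textbf{(ii)}. Under the condition stated there, $Z_{C_i}$ consists of all conjugates with $v(b'-b)-\delta\succeq C_i$. Then $Gb=Z_{C_1}$ and $Z_{C_i}^\circ=Z_{C_{i+1}}$ for $i<r$, so equality holds.

For \textbf{(iii)}, let $C_1,\ldots,C_k$ be the negative cells in the list and put $Y=D_0b\cap B$. As $D_0\subseteq G_C$ for $C<0$, we can end the chain (\ref{chain}) with $Z_{C_k}^\circ\supseteq Y$ (or use $Gb\supseteq Y$ if $k=0$). Hence
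\[
\#Gb\geq\#Y\cdot\prod_{C<0}m_C(b).
\]
The inseparable degree of $b$ is the same over $K$ and over $K^h$. Multiplying by it gives the inequality in \textbf{(iii)}.

Equality holds if and only if the inclusions $Gb\supseteq Z_{C_1}$, $Z_{C_i}^\circ\supseteq Z_{C_{i+1}}$ (for $i<k$) and $Z_{C_k}^\circ\supseteq Y$ are all equalities. Following a conjugate $b'$ down the chain, we see that this happens if and only if every $b'$ has the following property:
\begin{quote}
if $b'\in B$, then $b'\in D_0b$; if $v(b'-b)-\delta$ lies in a negative cell $C$, then $b'\in G_Cb$.
\end{quote}
Write $b'=\tau b$ and $\lambda=v(b'-b)-\delta$. If $v\circ\tau=v$, then $b'\in D_0b$ by Lemma \ref{extend}, and the property holds. If $v\circ\tau\neq v$, the property says that $\lambda$ lies in a negative cell $C$ and that $\tau$ extends to an element of $G_C$. This implies $\lambda<\Sigma_\tau$. Conversely, in this case $\Sigma_\tau$ has a negative element, so $\lambda<\Sigma_\tau$ forces $\lambda<0$, and Lemma \ref{negative} gives the extension.
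\end{proof}

\begin{Cor}\label{mindeg}
With the notation above, the least degree over $K$ of an element of $B$ is $j(B)\prod_{C<0}m_C(b)$. The pair $(b,\delta)$ is minimal if and only if (\ref{E}) holds and $j(F)=j(B)$.
\end{Cor}
\begin{proof}
The product $S=\prod_{C<0}m_C(b)$ does not depend on the choice of $b\in B$. By Proposition \ref{count} \textbf{(iii)} and Lemma \ref{jlemma} \textbf{(ii)},
\[
[K(b):K]\geq j(F)S\geq j(B)S.
\]
Suppose that $(b,\delta)$ is minimal. The first inequality is an equality by Proposition \ref{necessary}. So is the second, because $F$ divides the minimal polynomial of $b$ over $K$, which has $j(B)$ roots in $B$. Thus the bound $j(B)S$ is attained, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hensel}]
Apply Corollary \ref{mindeg} to $(a,\delta(Q))$, first over $K^h$. There (\ref{E}) is vacuous, while $F$ and $j(B)$ are unchanged. Hence the pair is minimal over $K^h$ if and only if $j(F)=j(B)$. Applying the corollary over $K$, we see that the pair is minimal over $K$ if and only if it is minimal over $K^h$ and (\ref{E}) holds.

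Let $v\circ\tau\neq v$ and put $\lambda=v(\tau a-a)-\delta(Q)$. Each of the conditions $\lambda<\Sigma_\tau$ and (\ref{branch}) forces $\lambda<0$. Both then say that $v(\tau y/y)>\lambda$ for all $y\in K(a)^\times$; for (\ref{branch}), replace $y$ by $1/y$.
\end{proof}

\begin{Exa}
Let $K=\mathbb C(s,t)$ carry the monomial valuation with $v(t)=(1,0)$ and $v(s)=(0,1)$ in $\Lambda=\mathbb Q^2$, ordered lexicographically. Put $H=\{0\}\times\mathbb Q$. The polynomial $x^3+x^2-s$ has two roots $a,a'$ which are conjugate over $K^h$, with $v(a)=v(a'-a)=v(s)/2$, and a third root $a''$ of value $0$. For $\tau a=a''$, the values $v(\tau y/y)$ form a non-zero subgroup of $H$. Thus $(a,\delta)$ is minimal over $K^h$ as soon as $\delta>v(s)/2$, but it is minimal over $K$ only for $\delta>H$. By Corollary \ref{mindeg}, the least degree in $B(a,\delta)$ is $1$ for $\delta\leq v(s)/2$, is $2$ for $v(s)/2<\delta\in H$, and is $3$ for $\delta>H$.
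\end{Exa}

\section{Proofs of Theorem \ref{main} and Theorem \ref{degree}}\label{secmain}

Lemma \ref{negative} extends $\tau$ to $\Kb$ without losing a negative lower bound for $\Sigma_\tau$. We now need the same for non-negative bounds, and here the hypothesis on $K$ is used.

In mixed characteristic, let $P$ be the convex subgroup of $\Lambda$ generated by $v(p)$. The residue field of $v_P$ has characteristic zero. If $L$ is roughly deeply ramified, then $P\cap vL$ is $p$-divisible. Indeed, the surjectivity of Frobenius shows that the elements of $vL$ strictly between $0$ and $v(p)$ are divisible by $p$. As $v(p)$ is a sum of two such elements, they generate $P\cap vL$.

\begin{Prop}\label{wild}
Let $K$ be roughly deeply ramified and let $\tau$ be a $K$-embedding of a finite separable extension $L$. Suppose that $\Sigma_\tau>\lambda\geq0$, and let $H$ be the convex subgroup generated by $\lambda$.
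\begin{description}
\item[(i)] If $K$ is semitame, then $\tau$ extends to an element of $R_H\subseteq G_{\{\lambda\}}$.
\item[(ii)] If $K$ has mixed characteristic and $T=\{y\in\Kb^\times\mid v(y)\in vL+P\}$, then $\tau$ extends to an element of $G^T_{\{\lambda\}}$.
\end{description}
\end{Prop}
\begin{proof}
By Lemma \ref{extend}, $\tau$ extends to an element of $R_0$. In particular $\tau$ preserves $v$, and we may assume that $\lambda>0$ and $\tau\neq\id$. Then $\ch Kv=p>0$ by \textbf{(R4)}. Since $\Sigma_\tau$ has a finite element, each element of $H$ is smaller than some element of $vL$. In mixed characteristic we have $\lambda\in P$, for otherwise $\Sigma_\tau>P$ and $\tau$ would extend to an element of $R_P=\{\id\}$.

Put $M=L^\times$ in case \textbf{(i)} and $M=\{y\in L^\times\mid v(y)\in P\}$ in case \textbf{(ii)}. We claim that
\begin{equation}\label{improve}
v(\tau y/y-1)>H\quad\mbox{for all }y\in M.
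\end{equation}
The element $\lambda'=\min\{\lambda,v(p)\}$ also generates $H$ as a convex subgroup. Suppose that $\kappa\in H$, $\kappa\geq\lambda$, and $v(\tau y/y-1)>\kappa$ for all $y\in M$. By induction, it is enough to prove the same inequality with $\kappa+\lambda'$ in place of $\kappa$. Take $y\in M$.

Assume first that $\ch K=p$. Since $L|K$ is separable, $L$ is spanned over $K$ by $p$-th powers, so $L^p$ is dense in $L$. Write $y=z^p(1+u)$ with $z,u\in L$ and $v(u)>p\kappa$. Then
\[
v(\tau y/y-1)>p\kappa\geq\kappa+\lambda'.
\]

Assume now that $\ch K=0$. Then $L$ is roughly deeply ramified and $v(M)$ is $p$-divisible. (In case \textbf{(i)}, the latter holds because $vK$ is $p$-divisible and has finite index in $vL$.) Hence $y=z^p(1+pu)$ with $z\in M$ and $u\in\VR_L$. We have
\[
v\big((\tau z/z)^p-1\big)>\min\{p\kappa,\kappa+v(p)\}\geq\kappa+\lambda'.
\]
Also $v(\tau u-u)>\kappa$, because either $u\in M$ or $v(u)>P$. So $(1+p\tau u)/(1+pu)-1$ has value greater than $\kappa+v(p)$. This proves (\ref{improve}).

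Part \textbf{(i)} now follows from Lemma \ref{extend} \textbf{(ii)}. For \textbf{(ii)}, put $w=v_P$. The field $\Kb w$ is an algebraic closure of $Kw$, and $v$ induces on it a valuation $\overline v$ with values in $P$. The embedding $\tau$ induces a $Kw$-embedding of $Lw$ in $\Kb w$. By (\ref{improve}) and Lemma \ref{extend} \textbf{(ii)}, applied to $(Kw,\overline v)$, this embedding extends to an automorphism $\overline\sigma$ of $\Kb w$ with $\overline v(\overline\sigma z/z-1)>H$ for all $z\neq0$.

Extend $\tau$ to $\sigma\in D_P$. By \textbf{(R2)}, we may choose $\sigma$ so that it induces $\overline\sigma$. Since $\sigma$ preserves $w$ and $\overline\sigma$ preserves $\overline v$, we have $\sigma\in D_0$. The inequality $v(\sigma y/y-1)>\lambda$ holds for $y\in L^\times$ and for all $y\in\Kb^\times$ with $v(y)\in P$. It therefore holds for products of such elements, that is, on $T$.
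\end{proof}

\begin{Lema}\label{inT}
Let $K$ have mixed characteristic, let $(c,\delta)$ be a minimal pair and take $a\in B(c,\delta)$, $a\neq c$. Then $v(a-c)\in vK(a)+P$.
\end{Lema}
\begin{proof}
By Lemma \ref{units}, $v(g(c))=v(g(a))$ for all $g\in K[x]$ of degree less than $[K(c):K]$. Hence $vK(c)\subseteq vK(a)$.

Put $w=v_P$ and suppose that $w(a-c)\notin wK(a)$. As $\Kb w$ is algebraically closed of characteristic zero, \textbf{(R3)} provides $\sigma\in I_P$ which fixes $a$ and satisfies $\chi_\sigma(w(a-c))\neq1$. The character $\chi_\sigma$ is trivial on $wK(c)\subseteq wK(a)$. So the restriction $\tau$ of $\sigma$ to $K(c)$ satisfies $\Sigma_\tau>P$. By Lemma \ref{extend} and \textbf{(R4)}, $\tau=\id$. Then $\sigma$ fixes $a-c$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of \textbf{(i)} and \textbf{(ii)} is Novacoski's theorem, and \textbf{(ii)} implies \textbf{(iii)} by Proposition \ref{necessary}. Put $\delta=\delta(Q)$, $B=B(a,\delta)$ and $L=K(a)$, and assume that $(a,\delta)$ is a Krasner pair. Choose $c\in B$ such that $(c,\delta)$ is minimal. We may assume that $c\neq a$.

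Suppose that $K$ is roughly deeply ramified. If it is semitame, put $T=\Kb^\times$. Otherwise it has mixed characteristic, and we take $T$ as in Proposition \ref{wild} \textbf{(ii)}. In both cases $a-c\in T$, in the second by Lemma \ref{inT}. By Lemma \ref{negative} and Proposition \ref{wild}, each embedding $\tau\neq\id$ of $L$ extends to an element of $G_C^T$, where $C$ is the cell containing $v(\tau a-a)-\delta$. Since $a$ is separable, Proposition \ref{count} gives
\begin{equation}\label{final}
[K(a):K]=\#Ga=\prod_Cm_C^T(a)=\prod_Cm_C^T(c)\leq\#Gc\leq[K(c):K].
\end{equation}
Hence $(a,\delta)$ is minimal.

Now let $K$ be arbitrary of residue characteristic $p>0$, and suppose that $p^2$ does not divide $j(Q)$. Condition (\ref{E}) holds for $a$, and $j(B)\leq j(F)\leq j(Q)$ for the minimal polynomial $F$ of $a$ over $K^h$. By Corollary \ref{mindeg}, it is enough to show that $j(Q)=j(B)$.

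If $\tau a\in B$, then $\Sigma_\tau>0$, so $\tau$ extends to an element of $R_0$. The roots of $Q$ in $B$ thus form one orbit under the stabilizer of $B$ in $R_0$. By \textbf{(R4)}, $j(Q)$ is a power of $p$, so it is $1$ or $p$. As $j(B)$ divides $j(Q)$, it remains to exclude the case $j(B)=1$, $j(Q)=p$.

In that case the minimal polynomial of $c$ over $K$ is $(x-c)g$, where $g\in\Kb[x]$ has no root in $B$. Choose $\tau\neq\id$ with $\lambda=v(\tau a-a)-\delta\geq0$, and put $y=(a-c)g(a)\in L^\times$. Then
\[
\frac{\tau y}{y}=\left(1+\frac{\tau a-a}{a-c}\right)\frac{g(\tau a)}{g(a)}.
\]
Here $v((\tau a-a)/(a-c))\leq\lambda$, while $v(g(\tau a)/g(a)-1)>\lambda$ by Lemma \ref{units}. Hence $v(\tau y/y-1)\leq\lambda$, which contradicts (\ref{kras}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Key polynomials are irreducible \cite[Proposition 2.4]{NS}. Let $a$ be a root of $Q$ with $\mu(x-a)=\delta$. Then $(a,\delta)$ is minimal and $B(a,\delta)=B(b,\delta)$. The first assertion follows from Corollary \ref{mindeg} and Lemma \ref{jlemma} \textbf{(iii)}.

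If $K$ is perfect and semitame, then $a$ is separable and $(a,\delta)$ is a Krasner pair. The first two equalities in (\ref{final}), with $T=\Kb^\times$, give $\deg(Q)=\prod_Cm_C(a)$. Finally, $m_C(a)=m_C(b)$ by Proposition \ref{count} \textbf{(i)}.
\end{proof}

Over these fields the criterion can be stated with the classical groups of ramification theory alone.

\begin{Cor}
Let $K$ be perfect and semitame, and let $Q$ and $a$ be as in Theorem \ref{main}. Then $Q$ is a key polynomial for $\nu$ if and only if for every root $a'\neq a$ of $Q$ there is a convex subgroup $H$ of $\Lambda$ for which one of the following holds:
\begin{description}
\item[(i)] $a'\in D_Ha$ and $v(a'-a)-\delta(Q)<H$;
\item[(ii)] $a'\in R_Ha$ and $v(a'-a)-\delta(Q)\in H$.
\end{description}
\end{Cor}
\begin{proof}
Write $a'=\tau a$. Each of the two conditions implies (\ref{kras}). Conversely, assume (\ref{kras}). If $v(a'-a)<\delta(Q)$, then \textbf{(i)} holds by Lemma \ref{negative}. Otherwise \textbf{(ii)} holds by Proposition \ref{wild} \textbf{(i)}.
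\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

The counterexamples are built from an element which is far from being a $p$-th power.

\begin{Lema}\label{badt}
Suppose that $K$ is non-trivially valued and not roughly deeply ramified, and let $p=\ch Kv$. Then there is $t\in K^\times$ with $0<v(t)\leq v(p)$ such that
\begin{equation}\label{bad}
v(t/y^p-1)<v(t)/p^3\quad\mbox{for all }y\in K^\times.
\end{equation}
\end{Lema}
\begin{proof}
Suppose that there is no such $t$. If $\ch K=p$ and $u\in K^\times$, take $t=uz^p$ with $z\in K^\times$ of arbitrarily large value. We find that $u$ is a limit of $p$-th powers, so $K^p$ is dense in $K$.

If $\ch K=0$, then every $\alpha\in vK$ with $0<\alpha\leq v(p)$ is divisible by $p$ in $vK$. In particular $v(p)$ is not the smallest positive element. Put $\gamma=v(p)/p^3$. Taking $t=p$ and $t=pu$, we see that every unit $u$ of $\VR_K$ satisfies $v(u-y^p)\geq\gamma$ for some $y\in\VR_K$. Hence every $r\in\VR_K$ with $v(r)<v(p)$ can be written as $y^p+r'$ with $y\in\VR_K$ and $v(r')\geq v(r)+\gamma$. After at most $p^3$ steps, $r$ is congruent modulo $p$ to a sum of $p$-th powers, and so to a $p$-th power.

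In both cases $K$ is roughly deeply ramified, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The proof of Theorem \ref{main} shows that \textbf{(i)} implies \textbf{(ii)}. Condition (\ref{kras}) depends only on $K(a)$, $\delta$ and the values $v(\tau a-a)$. Hence \textbf{(ii)} implies \textbf{(iii)}, by Proposition \ref{necessary}.

Assume that \textbf{(i)} fails. Take $t$ as in Lemma \ref{badt} and put $\beta=v(t)/p^2$. Let $s=0$ if $\ch K=0$ and $s=t^p$ if $\ch K=p$. Choose $z,\pi\in\Kb$ with
\[
z^p-sz=t\quad\mbox{and}\quad\pi^p-s\pi=z.
\]
The extension $K(\pi)|K$ is separable of degree at most $p^2$. The Newton polygons show that all conjugates of $z$ have value $p\beta$ and all conjugates of $\pi$ have value $\beta$. Put
\[
a=z\pi,\qquad b=a+z,\qquad \delta=v(a)+\beta/p=(p+1)\beta+\beta/p.
\]

We show first that $v(\sigma a-a)=v(\sigma b-b)$ for every $\sigma\in G$. This is clear if $\sigma z=z$. Otherwise, it is enough to check that $v(\sigma a-a)<v(\sigma z-z)$. If $\ch K=0$, then $\sigma\pi/\pi$ is a primitive $p^2$-th root of unity, and since $\beta<v(p)/p$ we get
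\[
v(\sigma a-a)=(p+1)\beta+\frac{v(p)}{p(p-1)}<p\beta+\frac{v(p)}{p-1}=v(\sigma z-z).
\]
If $\ch K=p$, then $(\sigma z-z)^{p-1}=s$, so $\sigma z-z$ has value $\theta=p^3\beta/(p-1)$. The element $u=\sigma\pi-\pi$ satisfies $u^p-su=\sigma z-z$, so $v(u)=\theta/p$. From $\sigma a-a=zu+(\sigma z-z)\sigma\pi$ we get
\[
v(\sigma a-a)=p\beta+\theta/p<\theta .
\]
In particular, $a$ and $b$ have the same stabilizer in $G$, so $K(a)=K(b)$.

Next we show that $B(b,\delta)$ contains an element of degree at most $p$. For $\phi=x^p-tx-t$ we have
\[
\phi(b)=\big(z^p(1+\pi)^p-t(1+z)\big)-ta.
\]
The expression in large parentheses has value at least $v(pt\pi)$ if $\ch K=0$, and at least $v(sz)$ if $\ch K=p$. Both bounds are at least $v(ta)=(p^2+p+1)\beta=p\delta$. Hence $v(\phi(b))\geq p\delta$, and some root of $\phi$ lies in $B(b,\delta)$.

Finally, we show that $B=B(a,\delta)$ contains no element of degree less than $p^2$. Consider the group $U=\{y\in\Kb\mid v(y-1)\geq\beta/p\}$, so that $B=aU$. All roots of $f=x^{p^2}-t^{p+1}$ lie in $B$. Indeed, if $\ch K=0$, they are the products of $a$ with the $p^2$-th roots of unity, which lie in $U$. If $\ch K=p$, then $z^p/t-1$ and $\pi^p/z-1$ have value at least $p\beta$. Hence so has $a^{p^2}/t^{p+1}-1$, and we take $p^2$-th roots.

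Let $\psi$ be the minimal polynomial of an element of least degree $d$ in $B$. By Lemma \ref{jlemma} \textbf{(i)},
\[
p^2=j(f)=i\,j(\psi)\quad\mbox{for some integer }i\leq p^2/d.
\]
Therefore $j(\psi)=d$ and $d$ divides $p^2$. Suppose that $d<p^2$. All roots of $\psi$ lie in $aU$, so the element $y=((-1)^d\psi(0))^{p/d}$ of $K$ lies in $a^pU$. Then $y^p\in a^{p^2}U=t^{p+1}U$. This means that $t\in(y/t)^pU$, which contradicts (\ref{bad}).

It follows that $a$ and $b$ have degree $p^2$, that $(a,\delta)$ is minimal, and that $(b,\delta)$ is not. So \textbf{(iii)} fails. By Proposition \ref{necessary}, $(a,\delta)$ is a Krasner pair, and hence so is $(b,\delta)$. So \textbf{(ii)} also fails in degree $p^2$.
\end{proof}

\begin{Exa}
For $K=\mathbb Q_p$ with $v(p)=1$ we can take $t=p$. If $\pi^{p^2}=p$, then the generators $a=\pi^{p+1}$ and $b=\pi^p+\pi^{p+1}$ of $\mathbb Q_p(\pi)$ satisfy $v(\tau a-a)=v(\tau b-b)$ for all $\tau$. For $\delta=(p^2+p+1)/p^3$, the pair $(a,\delta)$ is minimal, while $B(b,\delta)$ contains a root of $x^p-px-p$.
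\end{Exa}

\begin{thebibliography}{99}

\bibitem{APZ} V. Alexandru, N. Popescu and A. Zaharescu, \textit{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. \textbf{28} (1988), 579--592.

\bibitem{BL} A. Bengu\c s-Lasnier, \textit{Minimal pairs, truncations and diskoids}, J. Algebra \textbf{579} (2021); arXiv:2012.07780.

\bibitem{Du} A. Dutta, \textit{Minimal pairs, inertia degrees, ramification degrees and implicit constant fields}, arXiv:2111.13641.

\bibitem{DK} A. Dutta and F.-V. Kuhlmann, \textit{Tame key polynomials}, arXiv:2208.11590.

\bibitem{DM} A. Dutta and W. Mahboub, \textit{Common extensions of valuations to rational function fields}, arXiv:2607.11381.

\bibitem{DN} A. Dutta and J. Novacoski, \textit{Purity and distances between conjugates of elements over henselian valued fields}, arXiv:2509.10839.

\bibitem{EP} A. J. Engler and A. Prestel, \textit{Valued fields}, Springer, Berlin, 2005.

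\bibitem{Kh} S. K. Khanduja, \textit{On Krasner's constant}, J. Algebra \textbf{213} (1999), 225--230.

\bibitem{Ku} F.-V. Kuhlmann, \textit{Approximation of elements in henselizations}, Manuscripta Math. \textbf{136} (2011), 461--474.

\bibitem{KR} F.-V. Kuhlmann and A. Rzepka, \textit{The valuation theory of deeply ramified fields and its connection with defect extensions}, Trans. Amer. Math. Soc. \textbf{376} (2023), 2693--2738.

\bibitem{Mac} S. MacLane, \textit{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{NN} E. Nart and J. Novacoski, \textit{The defect formula}, Adv. Math. \textbf{428} (2023); arXiv:2207.11119.

\bibitem{NNP} E. Nart, J. Novacoski and G. Peruginelli, \textit{A topological approach to key polynomials}, arXiv:2404.08357.

\bibitem{Nov} J. Novacoski, \textit{Key polynomials and minimal pairs}, J. Algebra \textbf{523} (2019), 1--14; arXiv:1711.04296.

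\bibitem{Nov2} J. Novacoski, \textit{On the distances of an element to its conjugates}, arXiv:2505.15258.

\bibitem{NS} J. Novacoski and M. Spivakovsky, \textit{Key polynomials and pseudo-convergent sequences}, J. Algebra \textbf{495} (2018), 199--219.

\bibitem{Tem} M. Temkin, \textit{Inseparable local uniformization}, J. Algebra \textbf{373} (2013), 65--119; arXiv:0804.1554.

\bibitem{Vaq} M. Vaqui\'e, \textit{Extension d'une valuation}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3439--3481.

\end{thebibliography}
\end{document}
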